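\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ae}{{\mathcal A}}
\newcommand{\Ce}{{\mathcal C}}
\newcommand{\De}{{\mathcal D}}
\newcommand{\Ke}{{\mathcal K}}
\newcommand{\Oe}{{\mathcal O}}
\newcommand{\Se}{{\mathcal S}}
\newcommand{\Str}{{\bf Str}\,\Sigma}
\newcommand{\Arr}{{\bf Arr}\,{\bf Str}\,\Sigma}
\newcommand{\bSigma}[1]{\boldsymbol{\Sigma}_{#1}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\trcl}{\operatorname{trcl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{{\rm id}}

\numberwithin{equation}{section}

\begin{document}

\title[Definable orthogonality classes: a short proof]{A short proof that definable orthogonality classes are small}
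\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bagaria, Casacuberta, Mathias and Rosick\'y proved that a definable full subcategory of an accessible category of structures has a small dense subcategory, and deduced that a definable class of morphisms has the same orthogonal objects as some set of morphisms. This holds in ZFC for $\bSigma{1}$ classes, under a proper class of supercompact cardinals for $\bSigma{2}$ classes, and under a proper class of $C(n)$-extendible cardinals for $\bSigma{n+2}$ classes.

We give a short proof of both theorems under the same hypotheses. Each member of the class is glued directly from its images under transitive collapses, which are mapped into it by injective homomorphisms. These need not be embeddings, and so the proof uses no infinitary logic, no cardinal arithmetic and no theory of presentable objects.
\end{abstract}

\maketitle

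\section*{Introduction}

Whether a proper class of morphisms can be replaced by a set without changing the objects orthogonal to it is a set-theoretical question. In locally presentable categories this can always be done if and only if Vop\v{e}nka's principle holds \cite[Ch.\,6]{AR}. Extending earlier work in \cite{BCM}, Bagaria, Casacuberta, Mathias and Rosick\'y \cite{BCMR} showed that much less is needed for a class $\Se$ with a simple definition. No large cardinals are required if $\Se$ is $\bSigma{1}$, supercompact cardinals suffice if $\Se$ is $\bSigma{2}$, and $C(n)$-extendible cardinals suffice if $\Se$ is $\bSigma{n+2}$.

Their main theorem \cite[Theorem~7.5]{BCMR} says that, under these hypotheses, a full subcategory $\Se$ of an accessible category of structures has a small dense subcategory, with highly filtered canonical diagrams. It implies that \emph{the class orthogonal to such a class of morphisms is a small-orthogonality class} \cite[Theorem~8.7]{BCMR}. In this article we prove both statements in full; see Corollaries~\ref{cor:dense} and~\ref{cor:orth}.

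The argument in \cite{BCMR}, which is the only proof of the general statements that we know, has two parts. In the first, small members of $\Se$ are embedded into a given member, elementarily for an infinitary language. This is done separately for the three hypotheses. It depends on the absoluteness of infinitary satisfaction, on models closed under sequences, and on the $\Sigma_{n+2}$-correctness of $C(n)$-extendible cardinals. In the second part, the small members of $\Se$ are shown to be cofinal among the $\kappa$-presentable objects over the given one. For this, the index of accessibility is raised to $\kappa$ and the $\kappa$-presentable objects are identified, by means of the theory of sharp inequalities of Makkai and Par\'e \cite{MP}.

We avoid all of these tools by asking for less. We view a structure as a set of \emph{facts}, such as ``this tuple lies in that relation'', and we only ask that \emph{any small set of facts of $Y\in\Se$ come from a small $X\in\Se$ along an injective homomorphism}. If a transitive collapse sends $Y$ to a member $X$ of~$\Se$, then $X$ is a structure simply because it belongs to~$\Se$, and the inverse of the collapse is such a homomorphism (Lemma~\ref{lem:restrict}). It may miss some facts about the elements in its image, but these are supplied by other collapses. The hypotheses on $\Se$ are used once, to find enough collapses, in a lemma that does not mention structures (Lemma~\ref{lem:reflect}). Then $Y$ is recovered by gluing functions (Theorem~\ref{thm:dense}), with no reference to the ambient category. In the $\bSigma{1}$ case this works for every regular uncountable cardinal above the parameters, including cardinals at which the elementary embeddings of \cite{BCMR} do not exist (Example~\ref{ex}).

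The set-theoretical ideas are not new. The use of the L\"owenheim--Skolem theorem in the $\bSigma{1}$ case, and the reflection of a restriction of $j$ in the other cases, are taken from \cite{BCMR} and go back to L\'evy and Magidor. Lemma~\ref{lem:reflect} is a variant of Magidor's characterization of supercompactness \cite{M}; related statements for $C(n)$-extendible cardinals and for Vop\v{e}nka's principle are in \cite{Bo} and \cite{Cox1}. Bagaria and Brooke-Taylor \cite[\S 2]{BBT} noted that an embedding of the universe restricts to homomorphisms, and that closure under sequences is what makes these elementary. Approximation by traces and collapses of small submodels goes back to Kueker \cite{Ku} and Barwise \cite{Bar}. It has recently been applied to accessible categories by Cox \cite[Theorem~4.2]{Cox2}, who forms directed unions of traces of submodels closed under sequences, and by Cox, Kamsma and Rosick\'y \cite{CKR}, who pass to presheaves instead. What we contribute is the covering by facts and the resulting direct proof.

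The proof occupies Sections~\ref{sec:structures}--\ref{sec:dense} and Theorem~\ref{thm:orth}. It assumes only textbook set theory \cite{J} and the definition of a colimit. The rest of the article recovers the main applications given in \cite{BCMR}, including the existence of cohomological localizations, for which see also \cite{Ca}. We do not revisit the equivalences between large cardinals and fragments of Vop\v{e}nka's principle obtained in \cite{BCMR}.

\section{Categories of structures}
\label{sec:structures}

We work in ZFC. We write $\trcl(x)$ for the transitive closure of $x$, and $H(\kappa)$ for the set of all $x$ with $|\trcl(x)|<\kappa$. The pointwise image of a set $a$ under a function $e$ is denoted by $e[a]$.

Fix a many-sorted signature $\Sigma$, whose arities may be infinite. It is coded as a set whose transitive closure contains the sorts, the symbols, and the ordinals that index their arities. A \emph{$\Sigma$-structure} $X$ is a triple of indexed families, giving a set $X_s$ for each sort $s$, an operation $\sigma_X$ for each operation symbol $\sigma$, and a relation $\rho_X$ for each relation symbol~$\rho$. Structures and homomorphisms form the category $\Str$. Its category of arrows $\Arr$ has as objects the triples $\langle A,B,f\rangle$, where $f=(f_s)$ is a homomorphism from $A$ to $B$, and as morphisms the commutative squares.

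An \emph{accessible category of structures} is an accessible full subcategory of some $\Str$ that is closed under $\lambda$-filtered colimits for some regular~$\lambda$. Only its fullness will matter for the smallness theorems.

From now on, $\Ke$ denotes either $\Str$ or $\Arr$.

\begin{definition}
The \emph{components} of a structure $X$ are the sets $X_s$, the graphs of the operations $\sigma_X$, and the relations $\rho_X$. The components of an arrow $\langle A,B,f\rangle$ are those of $A$, those of $B$, and the graphs of the functions~$f_s$. In both cases they are indexed by a set of labels that depends only on~$\Sigma$, and we write $X^r$ for the component of $X\in\Ke$ with label~$r$. A \emph{fact} of $X$ is a pair $\langle r,t\rangle$ with $t\in X^r$.
\end{definition}

A \emph{map} $h\colon X\to Y$ between objects of $\Ke$ is a family of functions between their corresponding underlying sets; for arrows, there is one family between the domains and one between the codomains. A map acts on facts entry by entry, keeping the label. By the definitions of homomorphism and commutative square,
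\begin{equation}
\label{eq:morphism}
\text{\emph{$h$ is a morphism if and only if it sends facts of $X$ to facts of $Y$.}}
\end{equation}
For a morphism $h$, let $\im h$ be the set of images of the facts of~$X$. If $u\colon X\to Y$ is an injective morphism and $g\colon A\to Y$ is any morphism, then
\begin{equation}
\label{eq:factor}
\text{\emph{$g$ factors through $u$ whenever $\im g\subseteq\im u$,}}
\end{equation}
since in that case the map $u^{-1}\circ g$ is defined and sends facts to facts. Note also that, if $\kappa$ is uncountable and $\Sigma,A\in H(\kappa)$, then $A$ has fewer than $\kappa$ facts.

Let $e\colon M\to T$ be an elementary embedding between transitive sets, in the language of set theory. Then $e^{-1}$ is the transitive collapse of $e[M]$, so it is the identity on each transitive subset of $e[M]$; see \cite[Theorem~6.15]{J}.

\begin{lemma}
\label{lem:restrict}
Let $e\colon M\to T$ be an elementary embedding between transitive sets with $\trcl(\Sigma)\subseteq e[M]$. Suppose that $X\in M$ and $Y=e(X)$ are both objects of~$\Ke$. Then $e$ restricts to an injective morphism $u\colon X\to Y$, and $\im u$ consists of the facts $\langle r,t\rangle$ of $Y$ with $t\in e[M]$.
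\end{lemma}

\begin{proof}
The embedding $e$ fixes each sort and each symbol. It also fixes each ordinal $\alpha$ indexing an arity, and all elements of~$\alpha$. Since bounded formulas are absolute for transitive sets, $e$ commutes with ordered pairs and with the evaluation of functions belonging to~$M$. Hence each $X^r$ is an element, and so a subset, of $M$, and $e(X^r)=Y^r$. For the same reason, $e(x)=(e(x_i))_{i<\alpha}$ for every $\alpha$-tuple $x\in M$. Thus $e$ acts entry by entry on the members of $X^r$, and for all $t\in M$ we have $t\in X^r$ if and only if $e(t)\in Y^r$. Both claims now follow, using \eqref{eq:morphism}.
\end{proof}

\section{Reflecting definable classes}
\label{sec:reflect}

A class is $\bSigma{n}$ \emph{with parameter $p$} if it has the form $\{x:\varphi(x,p)\}$ for a $\Sigma_n$ formula $\varphi$ of the L\'evy hierarchy. Statements about such classes are schemata. For a transitive class $W$, we write $W\preceq_m V$ if $\Sigma_m$ formulas are absolute between $W$ and the universe $V$; this always holds for $m=0$. If $W\preceq_m V$, then every true $\Pi_{m+1}$ statement with parameters in $W$ holds in~$W$. By the Reflection Principle, the class $C(m)$ of infinite cardinals $\lambda$ with $V_\lambda\preceq_m V$ is unbounded.

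A cardinal $\kappa$ is \emph{supercompact} if for each cardinal $\lambda>\kappa$ there is an elementary embedding $j\colon V\to W'$ with critical point $\kappa$ and $j(\kappa)>\lambda$, where $W'$ is transitive and closed under $\lambda$-sequences. Following \cite{BCMR}, a cardinal $\kappa\in C(m)$ is \emph{$C(m)$-extendible} if for each $\lambda>\kappa$ in $C(m)$ there is an elementary embedding $j\colon V_\lambda\to V_\mu$ with critical point $\kappa$, such that $j(\kappa)>\lambda$ and $\mu,j(\kappa)\in C(m)$. In both cases $\kappa$ is strongly inaccessible, so $H(\kappa)=V_\kappa$.

\begin{definition}
A cardinal is \emph{$1$-suitable} if it is regular and uncountable, \emph{$2$-suitable} if it is supercompact, and \emph{$n$-suitable}, for $n\ge 3$, if it is $C(n-2)$-extendible.
\end{definition}

In these terms, a class is \emph{definable with sufficiently low complexity} in the sense of \cite{BCMR} if, for some $n\ge1$, it is $\bSigma{n}$ and there is a proper class of $n$-suitable cardinals.

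\begin{lemma}
\label{lem:reflect}
Let $\Se$ be a $\bSigma{n}$ class with parameter $p\in H(\kappa)$, where $\kappa$ is $n$-suitable. For every $Y\in\Se$ and every set $a$ with $|a|<\kappa$, there is an elementary embedding $e\colon M\to T$ between transitive sets such that $M\in H(\kappa)$, $a\subseteq e[M]$, and $Y=e(X)$ for some $X\in\Se\cap M$.
\end{lemma}

\begin{proof}
Let $\Se$ be defined by $\varphi(x,p)\equiv\exists w\,\psi(w,x,p)$, where $\psi$ is $\Pi_{n-1}$. Pick $w$ such that $\psi(w,Y,p)$ holds, and a transitive set $T$ with $w,Y,p,a\in T$.

If $n=1$, take an elementary substructure of $\langle T,\in\rangle$ of cardinality less than $\kappa$ that includes $a\cup\{w,Y\}\cup\trcl(\{p\})$. Let $e\colon M\to T$ be the inverse of its transitive collapse, and let $X=e^{-1}(Y)$. Since $e^{-1}(p)=p$ and $\psi$ is bounded, $\psi(e^{-1}(w),X,p)$ holds. Hence $X\in\Se$.

If $n\ge2$, choose $\lambda\in C(n)$ greater than $\kappa$, $|T|$ and the rank of~$T$. Let $j\colon W\to W'$ be the embedding that the definition of $n$-suitability provides for $\lambda$, so $W=V$ if $n=2$, while $W=V_\lambda$ and $W'=V_\mu$ if $n\ge3$. In both cases,
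\[
W\preceq_n V,\qquad W'\preceq_{n-2}V,\qquad T\in W',\qquad j\restriction T\in W'.
\]
The last two claims hold by closure under $\lambda$-sequences if $n=2$, and because $\mu$ is a limit ordinal above the ranks of $T$ and $j(T)$ if $n\ge 3$. Let $\Phi(\kappa,T,a,Y,p)$ be the following statement:
\begin{quote}
There are a transitive set $M$ of rank less than $\kappa$, an elementary embedding $e\colon M\to T$ with $a\subseteq e[M]$, and an $X\in M$ such that $e(X)=Y$ and $\varphi(X,p)$.
\end{quote}
All clauses here except $\varphi(X,p)$ are $\Delta_1$, and are absolute for $W$ and~$W'$. The true $\Pi_{n-1}$ statement $\psi(w,Y,p)$ holds in $W'$, hence so does $\varphi(Y,p)$. Moreover, $j(p)=p$ and $j(a)=j[a]$, since $p\in V_\kappa$ and $|a|<\kappa$. Therefore $M=T$, $e=j\restriction T$ and $X=Y$ witness that
\[
W'\models\Phi(j(\kappa),j(T),j(a),j(Y),j(p)).
\]
By elementarity, $W\models\Phi(\kappa,T,a,Y,p)$. Since $W\preceq_n V$, the witnesses found in $W$ are as required.
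\end{proof}

\section{Dense subcategories}
\label{sec:dense}

For a small full subcategory $\De$ of $\Ke$ and $Y\in\Ke$, the category $(\De\downarrow Y)$ has as objects the morphisms $g\colon A\to Y$ with $A\in\De$, and as morphisms the commutative triangles over~$Y$. The \emph{canonical diagram} sends $g$ to $A$, and the morphisms $g$ form a cocone on it. We say that $\De\subseteq\Se$ is \emph{dense} in $\Se$ if this is a colimit cocone in $\Se$ for every $Y\in\Se$. A category is \emph{$\kappa$-filtered} if any fewer than $\kappa$ objects map to a common object, and any fewer than $\kappa$ parallel morphisms are coequalized by some morphism.

\begin{theorem}
\label{thm:dense}
Let $\Se$ be a full subcategory of $\Ke$ whose class of objects is $\bSigma{n}$ with parameter~$p$. Let $\kappa$ be $n$-suitable with $p,\Sigma\in H(\kappa)$, and let $\De=\Se\cap H(\kappa)$. Then, for every $Y\in\Se$, the category $(\De\downarrow Y)$ is $\kappa$-filtered and $Y$ is the colimit of its canonical diagram in~$\Ke$.
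\end{theorem}

\begin{proof}
Call an injective morphism $u\colon X\to Y$ with $X\in\De$ a \emph{piece} of~$Y$. We claim that
\begin{equation}
\label{eq:cover}
\text{\emph{any fewer than $\kappa$ facts of $Y$ lie in the image of a single piece.}}
\end{equation}
Indeed, given such facts $\langle r_i,t_i\rangle$, apply Lemma~\ref{lem:reflect} to the set $a$ consisting of the $t_i$ and the elements of $\trcl(\Sigma)$. The resulting $X$ belongs to $\De$, so it is an object of $\Ke$, and Lemma~\ref{lem:restrict} gives the piece.

Each object of $\De$ has fewer than $\kappa$ facts, and $\kappa$ is regular. Hence, by \eqref{eq:cover} and \eqref{eq:factor}, any fewer than $\kappa$ objects of $(\De\downarrow Y)$ map to a common piece. As pieces are injective, each object of $(\De\downarrow Y)$ has at most one morphism to a given piece. Thus parallel morphisms are coequalized by any morphism from their codomain to a piece, and $(\De\downarrow Y)$ is $\kappa$-filtered.

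Now let $(c_g\colon A\to Z)_{g}$ be a cocone in $\Ke$ on the canonical diagram. By \eqref{eq:cover}, each element of $Y$ has the form $u(x)$ for some piece~$u$. Put
\[
h(u(x))=c_u(x).
\]
This is well defined. For, if $u(x)=u'(x')$, write $u=v\circ k$ and $u'=v\circ k'$ with $v$ a piece. Then $k(x)=k'(x')$, so $c_u(x)=c_v(k(x))=c_v(k'(x'))=c_{u'}(x')$.

Thus $h\colon Y\to Z$ is the unique map with $h\circ u=c_u$ for all pieces~$u$. It is a morphism by \eqref{eq:morphism}, since each fact of $Y$ lies in the image of some piece $u$ and $c_u$ is a morphism. Finally, each $g$ in $(\De\downarrow Y)$ factors as $u\circ k$ with $u$ a piece, so $h\circ g=c_u\circ k=c_g$.
\end{proof}

The following is \cite[Theorem~7.5]{BCMR}.

\begin{corollary}
\label{cor:dense}
Let $\Se$ be a $\bSigma{n}$ full subcategory of an accessible category of structures $\Ce$, with $n\ge1$. If $n=2$, assume a proper class of supercompact cardinals; if $n\ge3$, assume a proper class of $C(n-2)$-extendible cardinals. Then for arbitrarily large regular $\kappa$ there is a small dense full subcategory $\De$ of $\Se$ such that, for each $Y\in\Se$, the category $(\De\downarrow Y)$ is $\kappa$-filtered and $Y$ is the colimit of the canonical diagram both in $\Se$ and in~$\Ce$.
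\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:dense} to any sufficiently large $n$-suitable $\kappa$. A colimit cocone in $\Str$ that lies in a full subcategory is a colimit cocone there as well.
\end{proof}

Here $\De$ depends on $\kappa$, as it does in the proof given in \cite{BCMR}. This is unavoidable: if one $\De$ served for arbitrarily large $\kappa$, then every $Y\in\Se$ would be a retract of an object of $\De$, which fails for the category of sets.

\begin{example}
\label{ex}
Let $\Sigma\in H(\omega_1)$ have one sort and one $\omega$-ary relation symbol. The class $\Se$ of all $\Sigma$-structures is $\bSigma{1}$ with parameter $\Sigma$, so Theorem~\ref{thm:dense} applies with $\kappa=\omega_1$. Let $Y$ have two elements, with all $\omega$-tuples related. The only substructure of $Y$ containing both elements is $Y$ itself, which has $2^{\aleph_0}$ facts. Hence $Y$ is not a filtered union of substructures isomorphic to members of $H(\omega_1)$, let alone elementary ones. It is nevertheless glued from its pieces, each of which records countably many tuples.
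\end{example}

\section{Small-orthogonality classes}
\label{sec:orth}

An object $Z$ is \emph{orthogonal} to $f\colon A\to B$ if composition with $f$ is a bijection $\Hom(B,Z)\to\Hom(A,Z)$. For a class $\Se$ of morphisms in a category $\Ce$, the objects of $\Ce$ orthogonal to all members of $\Se$ form the \emph{orthogonality class} $\Se^\perp$. It is a \emph{small-orthogonality class} if it equals $\De^\perp$ for some set~$\De$.

\begin{theorem}
\label{thm:orth}
Let $\Ce$ be any full subcategory of $\Str$, and let $\Se$ be a class of morphisms of $\Ce$ that is $\bSigma{n}$ with parameter~$p$. If $\kappa$ is $n$-suitable and $p,\Sigma\in H(\kappa)$, then $\Se^\perp=(\Se\cap H(\kappa))^\perp$.
\end{theorem}

\begin{proof}
Let $Z\in\Ce$, and let $z\colon Z\to 1$ be the homomorphism to the terminal $\Sigma$-structure. For any arrow $f\colon A\to B$, morphisms $f\to\id_Z$ in $\Arr$ correspond to homomorphisms $B\to Z$, and morphisms $f\to z$ correspond to homomorphisms $A\to Z$. So $Z$ is orthogonal to $f$ precisely when the morphism $(\id_Z,z)\colon\id_Z\to z$ induces a bijection
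\[
\Hom(f,\id_Z)\longrightarrow\Hom(f,z).
\]
Both sides turn colimits in the variable $f$ into limits. Hence the arrows orthogonal to $Z$ are closed under colimits in $\Arr$. By Theorem~\ref{thm:dense}, every member of $\Se$ is such a colimit of members of $\Se\cap H(\kappa)$.
\end{proof}

We thus obtain \cite[Theorem~8.7]{BCMR}.

\begin{corollary}
\label{cor:orth}
If a class $\Se$ of morphisms in an accessible category of structures $\Ce$ is definable with sufficiently low complexity, then $\Se^\perp$ is a small-orthogonality class. It is reflective if $\Ce$ is cocomplete.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:orth}. For the second, $\Ce$ is then locally presentable, and small-orthogonality classes in locally presentable categories are reflective \cite[1.36--1.39]{AR}.
\end{proof}

The next statement is \cite[Theorem~8.6]{BCMR}.

\begin{corollary}
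In a locally presentable category of structures $\Ce$, a limit-closed full subcategory $\Se$ is reflective if it is definable with sufficiently low complexity.
\end{corollary}

\begin{proof}
Given $A\in\Ce$, choose $\kappa$ as in Theorem~\ref{thm:dense} with $A\in H(\kappa)$. By \eqref{eq:cover} and \eqref{eq:factor}, every morphism from $A$ to an object of $\Se$ factors through an object of $\Se\cap H(\kappa)$. This is the solution-set condition. Since $\Ce$ is complete, the Adjoint Functor Theorem \cite[V.6]{Mac} applies.
\end{proof}

The remaining applications need a complexity estimate. Call a formula \emph{local} if it is absolute between $V$ and $V_\theta$ for all limit ordinals $\theta>\omega$. A local formula is equivalent both to ``it holds in some such $V_\theta$ containing its arguments'' and to ``it holds in all of them''. Since $v=V_\theta$ is $\Pi_1$, local formulas are $\Delta_2$. For example, being a $\Sigma$-structure, being a homomorphism, and orthogonality of a given object to a given morphism are local.

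The following was proved for $n\ge2$ in \cite[Theorem~8.3]{BCMR}.

\begin{corollary}
Let $n\ge1$ and assume a proper class of $C(n)$-extendible cardinals. Then every $\bSigma{n+1}$ orthogonality class $\Oe$ in an accessible category of structures $\Ce$ is a small-orthogonality class.
\end{corollary}

\begin{proof}
Let $\Se$ be the class of morphisms of $\Ce$ orthogonal to all members of~$\Oe$. Then $\Oe=\Se^\perp$, so by Theorem~\ref{thm:orth} it suffices to check that $\Se$ is $\bSigma{n+2}$. The statement ``every $Z\in\Oe$ is orthogonal to $f$'' is $\Pi_{n+1}$. It remains to see that $\Ce$ is $\bSigma{3}$.

An accessible category is $\lambda$-accessible for arbitrarily large regular $\lambda$ \cite[2.11--2.14]{AR}. Hence, for some $\lambda$ and some set $\Ae$, the objects of $\Ce$ are exactly the $\lambda$-filtered colimits in $\Str$ of objects of~$\Ae$. To be such a colimit means that there exist a diagram and a cocone through which every cocone factors uniquely. This has the form $\exists\,\forall$ followed by a local formula, so it is $\Sigma_3$.
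\end{proof}

\section{Cohomological localizations}

Let $E=(E_k)_{k\ge0}$ be an $\Omega$-spectrum of fibrant pointed simplicial sets. Every additive cohomology theory is represented by such a spectrum. A pointed map $f$ is an \emph{$E^*$-equivalence} if it induces isomorphisms in the associated cohomology theory or, equivalently, if ${\rm map}_*(f,E_k)$ is a weak equivalence for all~$k$. We recover \cite[Theorem~9.5]{BCMR} as follows.

\begin{corollary}
If there is a supercompact cardinal $\kappa$ with $E\in V_\kappa$, then there is a homotopy localization $L$ of pointed simplicial sets whose equivalences are exactly the $E^*$-equivalences.
\end{corollary}

\begin{proof}
Pointed simplicial sets form a full subcategory of $\Str$ for a countable finitary signature~$\Sigma$. A map $f\colon A\to B$ is an $E^*$-equivalence if and only if, for all $i,k\ge0$, it induces a bijection $[S^iB,E_k]\to[S^iA,E_k]$ of pointed homotopy classes, where $S$ denotes suspension. This is a local statement about $f$ and $E$, so the class $\Se$ of $E^*$-equivalences is $\bSigma{2}$ with parameter~$E$.

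Let $L$ be the left Bousfield localization at the set $\De=\Se\cap H(\kappa)$, which exists by \cite[Theorem~4.1.1]{Hir}. Each $E_k$ is $\De$-local, so every $L$-equivalence is in~$\Se$. Conversely, by Theorem~\ref{thm:dense}, each $f\in\Se$ is a filtered colimit of members of~$\De$. Filtered colimits of pointed simplicial sets are homotopy colimits, and $L$-equivalences are closed under homotopy colimits. Hence $f$ is an $L$-equivalence.
\end{proof}

\end{document}
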